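\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}

\title{Instability of band-edge solitons of critical nonlinear
Schr\"odinger equations with optical lattices:\\
a proof of the positive slope conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonlinear Schr\"odinger equations with critical exponent and
periodic coefficients, near the bottom of the linear spectrum. Ilan and
Weinstein conjectured that, for every nonconstant linear lattice, the mass of
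the solitons bifurcating from this edge decreases as the frequency moves into
the gap. We prove the conjecture in every dimension, and allow a nonlinear
lattice as well, by writing the size of the slope as the integral of a square.
Without any symmetry assumption, we also show that all positive solitons of
small amplitude are orbitally unstable. For a purely linear lattice, the
threshold mass for energy minimizers is attained and lies strictly below the
band-edge mass.
\end{abstract}

\section{Introduction}

An optical lattice is a periodic structure imposed by light on a
Bose--Einstein condensate or an optical medium. A linear lattice modulates the
potential, and a nonlinear lattice modulates the strength of the
self-interaction. The standard model for both is
\begin{equation}\label{nls}
i\partial_t\psi=-\Delta\psi+V(x)\psi-m(x)|\psi|^{p-1}\psi,
\qquad x\in\R^N,\qquad p=1+\frac4N .
\end{equation}
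The exponent is the critical one, and $N=2$ gives the planar cubic equation.
Without a lattice, the positive solitons all have the same mass and are all
unstable. Simulations show that a lattice can produce stable solitons
\cite{BMS,YM}. One would like to know which solitons it stabilizes.

Throughout, $V$ and $m$ are smooth, real and periodic with respect to a lattice
$\mathbb L\subset\R^N$, and $\av f$ is the mean of $f$ over a period cell. We
add a constant to $V$ so that the spectrum of $-\Delta+V$ begins at $0$. Let
$w>0$ be the periodic solution of $-\Delta w+Vw=0$ with $\av{w^2}=1$. We put
\[
\rho=w^2,\qquad q=m\,w^{p+1},\qquad\text{and assume that}\quad \av q>0 .
\]
The function $m$ itself may change sign. Equation \eqref{nls} is locally well
posed in $H^1$ and conserves the mass (or power) and the energy \cite{C},
\[
M(\psi)=\int|\psi|^2,\qquad
E(\psi)=\frac12\int\big(|\nabla\psi|^2+V|\psi|^2\big)
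-\frac1{p+1}\int m|\psi|^{p+1}.
\]
A soliton is a solution $e^{i\la t}u(x)$, where
\begin{equation}\label{ell}
-\Delta u+(V+\la)u=m|u|^{p-1}u,\qquad u\in H^1(\R^N),\qquad\la>0 .
\end{equation}
It is called orbitally stable if all data close enough to $u$ in $H^1$ give
solutions that stay, for all $t>0$, in a prescribed $H^1$ neighborhood of
$\{e^{is}u:s\in\R\}$. Otherwise it is orbitally unstable.

Stability is governed by the slope $dM/d\la$ along a branch of solitons
\cite{GSS}. At the critical exponent this slope vanishes for constant
coefficients, so its sign depends on corrections caused by the lattice. For
solitons much narrower than the period, these corrections were computed by
Fibich, Sivan and Weinstein \cite{FSW}, Lin and Wei \cite{LW}, and Lin, Wei and
Yao \cite{LWY}. Both signs occur in that regime. The sign of the slope along an
entire branch is known for some nonperiodic problems; see \cite{FIK,Luo} for
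recent results.

This paper concerns the opposite regime $\la\to0$, where the soliton is small
and covers many cells. For $m\equiv1$ and even $V$, Ilan and Weinstein
\cite{IW} constructed the branch that bifurcates from the band edge. In terms
of their frequency $\mu=-\la$, its mass has an expansion
\begin{equation}\label{iw}
M=M_*+\zeta_{1*}\,\mu+O(\mu^2).
\end{equation}
They found $\zeta_{1*}>0$ for weak potentials and in numerical examples. Their
\emph{positive slope conjecture} is that $\zeta_{1*}>0$ for every nonconstant
$V$. Shi, Wang, Chen and Yang \cite{SWCY} had shown by formal asymptotics that
in the plane this sign leads to linear instability, and had observed it in
their computations. Wide solitons in a purely nonlinear one-dimensional lattice
were studied in \cite{FSW}. To our knowledge, the conjecture has remained open.

Our results are stated in terms of the following objects. Let $Q$ be the
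positive radial $H^1$ solution of $-\Delta Q+Q=Q^p$. Let
$X_j(x)=x_j+\chi_j(x)$ be the harmonic coordinates of the lattice: $\chi_j$ is
periodic with mean zero, and $\dv(\rho\nabla X_j)=0$. Set
\[
\sigma_{ij}=\rho\,\nabla X_i\cdot\nabla X_j,\qquad A=\av\sigma,\qquad
F(y)=\av q^{-N/4}\,Q(A^{-1/2}y).
\]
The matrix $A$ is positive definite, and $F$ solves the effective equation
\begin{equation}\label{eff}
-\dv(A\nabla F)+F=\av qF^p .
\end{equation}
The band-edge mass is
\[
M_*=\int F^2=\av q^{-N/2}(\det A)^{1/2}\|Q\|_{L^2}^2 .
\]
We write $\partial_j=\partial/\partial y_j$ and sum over repeated indices
$i,j$. By \eqref{eff}, the function
\begin{equation}\label{H}
H(x,y)=-\sigma_{ij}(x)\,\partial_{ij}F(y)+\rho(x)F(y)-q(x)F(y)^p
\end{equation}
has mean zero in $x$. Hence there is a unique $\Theta(x,y)$, periodic in $x$
with mean zero, such that $\dv_x(\rho\nabla_x\Theta)=H$. We define
\begin{equation}\label{Gamma}
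\Gamma=\int_{\R^N}\av{\rho\,|\nabla_x\Theta|^2}\,dy .
\end{equation}

\begin{thm}\label{t1}
Let $N\ge1$, and suppose that $V$ and $m$ are not both constant. Then
$\Gamma>0$.

If $V$ and $m$ are also even, there are $\la_0,\delta_0>0$ with the following
property. For $0<\la<\la_0$, equation \eqref{ell} has exactly one even real
solution $u_\la$ such that
\begin{equation}\label{near}
\la^{-1}\int\big|u_\la(x)-\la^{N/4}w(x)F(\sqrt\la\,x)\big|^{p+1}dx\le\delta_0 .
\end{equation}
This solution is positive, it is a $C^1$ function of $\la$, and
\begin{equation}\label{slope}
M(u_\la)=M_*-2\Gamma\la+O(\la^2),\qquad
\frac{d}{d\la}M(u_\la)=-2\Gamma+O(\la).
\end{equation}
\end{thm}

\noindent{\bf Remark 1:} The origin may be placed at any center of symmetry.
The solitons of \cite{IW} have the leading term displayed in \eqref{near}, so
they are the $u_\la$. Comparing \eqref{iw} with \eqref{slope} gives
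$\zeta_{1*}=2\Gamma>0$, which is the positive slope conjecture.

\medskip
The next two theorems need no symmetry.

\begin{thm}\label{t2}
Let $N\ge1$, and suppose that $V$ and $m$ are not both constant. There is
$\delta_1>0$ such that the following holds. If $u$ is a positive solution of
\eqref{ell}, for any $\la>0$, and $\|u\|_{L^\infty}\le\delta_1$, then the
linearization of \eqref{nls} at $e^{i\la t}u$ has a positive eigenvalue, and
$e^{i\la t}u$ is orbitally unstable. In particular, the solitons of
Theorem~\ref{t1} are unstable for small $\la$.
\end{thm}

Let $M_{\min}$ be the infimum of the masses of all positive solutions of
\eqref{ell} with $\la>0$, and let
\[
M_{\rm th}=\sup\{M_0>0:\ E(u)\ge0\text{ whenever }M(u)\le M_0\}.
\]
This is the analogue of Weinstein's excitation threshold for discrete lattices
\cite{W99}.

\begin{thm}\label{t3}
Let $N\ge1$, $m\equiv1$, and let $V$ be nonconstant. Then
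\[
0<M_{\min}<M_{\rm th}<M_*<\|Q\|_{L^2}^2 .
\]
Moreover, there is a positive solution of \eqref{ell} with mass $M_{\rm th}$
and energy $0$. It minimizes the energy at that mass.
\end{thm}

\noindent{\bf Remark 2:} The inequality $M_*<\|Q\|_{L^2}^2$ is due to
\cite{IW}. We treat only the lowest band edge. We do not address whether all
data of mass below $M_{\min}$ disperse.

\medskip
\noindent{\bf Remark 3:} We take from \cite{LWY} the following way of computing
a degenerate slope. Scaling gives an explicit approximation of $\partial_\la u$
that carries no mass at leading order. The symmetry of the linearized operator
then makes the errors of approximation enter only quadratically.

To see the sign, we evaluate the envelope at $\sqrt\la\,X(x)$ instead of
$\sqrt\la\,x$. The action of the resulting function equals the effective action
up to $O(\la^\infty)$. The only correction at the next order then comes from
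relaxing within each cell, and this lowers the action. Harmonic coordinates are
a classical tool in homogenization \cite{Ko}. A linear relative of our sign is
the nonpositivity of the Burnett coefficient proved by Conca, Orive and
Vanninathan \cite{COV}.

\medskip
\noindent{\bf Remark 4:} Here are two cases in which the formulas simplify.
\begin{enumerate}
\item[(I)] If $V\equiv0$, then $X(x)=x$ and
\[
\Gamma=\big\langle|\nabla\Delta^{-1}(m-\av m)|^2\big\rangle\int F^{2p}.
\]
\item[(II)] If $N=1$, then $A=\av{1/\rho}^{-1}$, $X'=A/\rho$, and
\[
H=\Big(\rho-\frac A\rho\Big)F-\Big(q-\av q\frac A\rho\Big)F^5 .
\]
\end{enumerate}

Section 2 constructs approximate solitons and compares them with true ones.
Theorem~\ref{t1} is proved in Section 3, and Theorems~\ref{t2} and~\ref{t3} in
Section 4. Appendix A contains the expansion of the action, and Appendix B an
instability criterion.

\section{Preliminaries}

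Functions are real until Appendix B, and $(\cdot,\cdot)$ is the $L^2$ pairing.
We use the following known facts. Every positive $H^1$ solution of \eqref{eff}
is a translate of $F$ \cite{GNN,K}. The $H^1$ kernel of the linearization of
\eqref{eff} at $F$ is spanned by the $\partial_jF$ \cite{K,W85}. The function
$F$ decays exponentially, and each of its derivatives is bounded by a multiple
of $F$.

Put $u=wv$ and $n(s)=|s|^{p-1}s$. Then \eqref{ell} becomes
\begin{equation}\label{v}
-\dv(\rho\nabla v)+\la\rho v=q\,n(v).
\end{equation}
The mass is $\cM(v)=\int\rho v^2$. Solutions of \eqref{v} are the critical
points of the action
\[
S_\la(v)=\frac12\int\rho\big(|\nabla v|^2+\la v^2\big)
-\frac1{p+1}\int q|v|^{p+1}.
\]
We normalize the linearized operator as
\[
\cL_v=\la^{-1}S_\la''(v)
=-\la^{-1}\dv(\rho\nabla\,\cdot\,)+\rho-\la^{-1}q\,n'(v).
\]
Let $\e=\sqrt\la$, and define
\[
\|f\|_\la^2=\int\rho\big(\la^{-1}|\nabla f|^2+f^2\big),\qquad
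|f|_\la^{p+1}=\la^{-1}\int|f|^{p+1}.
\]
The inner product of $\|\cdot\|_\la$ is $(\cdot,\cdot)_\la$, and the dual norm
is $\|\cdot\|_\la^*$. If $\tilde f(y)=\e^{-N/2}f(y/\e)$, then $\|f\|_\la$ is
uniformly equivalent to $\|\tilde f\|_{H^1}$, and
$|f|_\la=\|\tilde f\|_{L^{p+1}}$. Thus $|f|_\la\le C\|f\|_\la$.

Set $\alpha=\min\{1,p-1\}$. When $|f|_\la$ and $|g|_\la$ are bounded,
H\"older's inequality gives
\begin{equation}\label{hold}
\|(\cL_f-\cL_g)\phi\|_\la^*\le C\,|f-g|_\la^\alpha\,\|\phi\|_\la .
\end{equation}
For solutions of \eqref{v} we also have
\begin{equation}\label{sup}
\|v\|_\la\le C\quad\Longrightarrow\quad\|v\|_{L^\infty}\le C'\la^{N/4}.
\end{equation}
Indeed, $\tilde v$ solves a uniformly elliptic equation in divergence form
whose potential is bounded in $L^\infty+L^{(N+2)/2}$. So the De Giorgi--Moser
local bound applies \cite[Chapter 4]{HL}.

Let $\cY$ be the space of smooth functions $G(x,y)$ that are periodic in $x$
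and, together with all their derivatives, decay rapidly in $y$. For
$a\in\R^N$ put
\[
Y(x)=\e\,(X(x)-a),\qquad [G](x)=\e^{N/2}G(x,Y(x)).
\]
Constants below do not depend on $a$. We have $\|[G]\|_{L^2}\le C$ and
\begin{equation}\label{chain}
\nabla[G]=[\nabla_xG+\e\nabla X_j\,\partial_jG],\qquad
\e\partial_\e[G]=\big[\tfrac N2G+y\cdot\nabla_yG\big].
\end{equation}
Since $\dv(\rho\nabla X_j)=0$, it follows that
\begin{equation}\label{lap}
\dv(\rho\nabla[G])=\big[\dv_x(\rho\nabla_xG)
+2\e\dv_x(\rho\nabla X_j\,\partial_jG)+\e^2\sigma_{ij}\partial_{ij}G\big].
\end{equation}

\begin{lem}\label{avg}
For $G\in\cY$ and every $k$,
\[
\e^N\int G(x,Y(x))\,dx=\int\av{G(\cdot,y)}\,dy+O(\e^k),
\]
uniformly for $G$ in bounded subsets of $\cY$.
\end{lem}

\begin{proof}
Let $\Omega$ be a period cell. We have $X(x+\ell)=X(x)+\ell$ for
$\ell\in\mathbb L$, so the left side equals
\[
\int_\Omega\e^N\sum_{\ell\in\mathbb L}G(x,Y(x)+\e\ell)\,dx .
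\]
By Poisson summation, the integrand is
$|\Omega|^{-1}\int G(x,y)\,dy+O(\e^k)$, uniformly in $x$. Note that $X$ need
not be injective.
\end{proof}

We shall pass to limits by the method of oscillating test functions. Suppose
that $\e\to0$, that $a$ stays bounded, and that $\tilde f_\e\to f$ in
$L^2_{\rm loc}$. Let $\varphi\in C_c^\infty(\R^N)$ be a function of $y$, and
let $g$ be smooth and periodic. Since $g(y/\e)\rightharpoonup\av g$ and $X-x$
is bounded, we get the first of the limits
\begin{equation}\label{hom}
\begin{gathered}
(gf_\e,[\varphi])\to\av g\int f\varphi,\\
\e^{-2}\int\rho\nabla f_\e\cdot\nabla[\varphi]\to-\int f\dv(A\nabla\varphi).
\end{gathered}
\end{equation}
The second follows from the first, because
$\dv(\rho\nabla[\varphi])=\e^2[\sigma_{ij}\partial_{ij}\varphi]$ by
\eqref{lap}. If $\tilde f_\e$ is bounded in $L^2$, then $\varphi$ may be any
Schwartz function.

Our approximate soliton and its derivatives, at fixed $x$ and $a$, are
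\[
U=U_{\la,a}=[F+\la\Theta],\qquad Z_1=\la\,\partial_\la U,\qquad
Z_2=\la^2\partial_\la^2U .
\]
The function $\Theta$ is a linear combination of $\partial_{ij}F$, $F$ and
$F^p$ with smooth periodic coefficients. So $\Theta$ is even in $y$, and
$\Theta/F$ is bounded together with all its derivatives. For small $\la$ it
follows that $U>0$, and that $(F+\la\Theta)^p$ and $(F+\la\Theta)^{p+1}$ are
smooth functions of $\la$ with values in $\cY$. By \eqref{chain}, the norms
$\|U\|_\la$, $\|Z_1\|_\la$, $\|Z_2\|_\la$ are bounded, and
\begin{equation}\label{weight}
|Z_j|\le C(1+|Y|)^jU,\qquad
\la^{-1}\int(1+|Y|)^kU^{p+1}\le C_k\quad\text{for every }k .
\end{equation}
Define
\[
e(\la)=S_\la(U),\qquad
\Psi_j=\la^{j-1}\partial_\la^j\big(S_\la'(U)\big),\quad j=0,1,2 .
\]

\begin{lem}\label{app}
As $\la\to0$, we have $\|\Psi_j\|_\la^*\le C\la$ for $j=0,1,2$, and
\begin{equation}\label{e}
\begin{gathered}
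e(\la)=\tfrac12M_*\la-\tfrac12\Gamma\la^2+O(\la^3),\\
e'(\la)=\tfrac12M_*-\Gamma\la+O(\la^2),\qquad e''(\la)=-\Gamma+O(\la).
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Let $B=-2\rho\nabla X_j\,\partial_j\Theta$. By \eqref{lap} and \eqref{H},
\[
\Psi_0=\big[H-\dv_x(\rho\nabla_x\Theta)\big]+\e[\dv_xB]+\e^2[G_\e],
\]
where $G_\e$ is a smooth function of $\e$, up to $\e=0$, with values in $\cY$.
The first term is zero by the choice of $\Theta$. Also
$[\dv_xB]=\dv[B]-\e[\nabla X_j\cdot\partial_jB]$. After changing $G_\e$, we
obtain
\[
\Psi_0=\e\dv[B]+\e^2[G_\e].
\]
An expression of this form has dual norm $O(\e^2)$, because
$\|\nabla f\|_{L^2}\le C\e\|f\|_\la$. By \eqref{chain}, the form is preserved by
$\la\partial_\la=\frac12\e\partial_\e$. This proves the bounds on $\Psi_j$.
The expansions \eqref{e} are proved in Appendix A.
\end{proof}

\begin{lem}\label{inv}
For small $\la$, if $(\phi,\partial_{a_j}U)_\la=0$ for $j=1,\dots,N$, then
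$\|\phi\|_\la\le C\|\cL_U\phi\|_\la^*$.
\end{lem}

\begin{proof}
Suppose not. Then, along a sequence $\la\to0$, there are such functions with
$\|\phi\|_\la=1$ and $\|\cL_U\phi\|_\la^*\to0$. Translating by lattice vectors,
we may assume that $a$ is bounded. Then $\tilde U\to F$ uniformly. Along a
subsequence, $\tilde\phi\to\phi_0$ weakly in $H^1$ and strongly in
$L^2_{\rm loc}$.

Testing $\cL_U\phi$ with $[\varphi]$ and using \eqref{hom}, we find
\[
-\dv(A\nabla\phi_0)+\phi_0=p\av qF^{p-1}\phi_0 .
\]
So $\phi_0$ is a combination of the $\partial_jF$. Next,
$-\e^{-1}\partial_{a_j}U=[\partial_jF]+O(\e)$ in the norm $\|\cdot\|_\la$. By
\eqref{hom}, the orthogonality conditions become
\[
\int\big(A\nabla\phi_0\cdot\nabla\partial_jF+\phi_0\,\partial_jF\big)=0 .
\]
Thus $\phi_0=0$. Since $F$ decays, $\la^{-1}\int qU^{p-1}\phi^2\to0$. It
follows that $1=(\cL_U\phi,\phi)+o(1)\to0$, a contradiction.
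\end{proof}

The function $v=U+\phi$ solves \eqref{v} if and only if
\begin{equation}\label{phi}
\cL_U\phi=-\Psi_0+\cN(\phi),
\end{equation}
where $\cN(\phi)=\la^{-1}q\,\big(n(U+\phi)-n(U)-n'(U)\phi\big)$. By
\eqref{hold}, on the unit ball we have
\begin{equation}\label{lip}
\|\cN(\phi)-\cN(\phi')\|_\la^*
\le C(\|\phi\|_\la+\|\phi'\|_\la)^\alpha\,\|\phi-\phi'\|_\la .
\end{equation}

If $V$ and $m$ are even, then $w$ is even, $X$ is odd, and $\Theta$ is even in
$x$. So $U_{\la,0}$ is even and $\partial_{a_j}U|_{a=0}$ is odd. In that case
Lemma~\ref{inv} with $a=0$ applies to every even $\phi$.

\begin{lem}\label{close}
There is $\delta_*>0$ such that, for small $\la$, every solution $v$ of
\eqref{v} with $|v-U_{\la,0}|_\la\le\delta_*$ satisfies
\begin{equation}\label{cl}
\|v-U_{\la,a}\|_\la\le C\la
\end{equation}
for some $a$. If $V$, $m$ and $v$ are even, one can take $a=0$.
\end{lem}

\begin{proof}
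Put $f=v-U_{\la,0}$. Subtracting the equations for $v$ and $U_{\la,0}$ and
testing with $f$ gives $\|f\|_\la^2\le C|f|_\la^2+C\la\|f\|_\la$. Hence
$\|f\|_\la\le C(\delta_*+\la)$.

As $|a|\to\infty$, $U_{\la,a}$ tends weakly to $0$, while its norm is bounded
below by a fixed positive constant. So, for small $\delta_*$ and $\la$, the
function $a\mapsto\|v-U_{\la,a}\|_\la$ attains its minimum. At a minimum point,
$\phi=v-U_{\la,a}$ satisfies the orthogonality conditions of Lemma~\ref{inv}.
In the even case we take $a=0$ instead.

Now \eqref{phi} and \eqref{lip} give
$\|\phi\|_\la\le C\la+C\|\phi\|_\la^{1+\alpha}$. The last term is absorbed,
since $\|\phi\|_\la\le C(\delta_*+\la)$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}

We first determine the sign of $\Gamma$, and then identify $-2\Gamma$ as the
slope.

\begin{lem}\label{pos}
If $\Gamma=0$, then $V$ and $m$ are constant.
\end{lem}

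\begin{proof}
If $\Gamma=0$, then $\nabla_x\Theta\equiv0$ and so $H\equiv0$. Put
$y=A^{1/2}z$ and $T(x)=A^{-1/2}\sigma(x)A^{-1/2}$. The identity $H\equiv0$
reads
\begin{equation}\label{rig}
\operatorname{tr}\big(T(x)\nabla^2Q(z)\big)
=\rho(x)Q(z)-\frac{q(x)}{\av q}\,Q(z)^p .
\end{equation}
Write $z=r\omega$ with $|\omega|=1$. Then
\[
\nabla^2Q=\frac{Q'}r\,I+\Big(Q''-\frac{Q'}r\Big)\,\omega\otimes\omega,
\]
and $Q''-Q'/r\not\equiv0$. The right side of \eqref{rig} is radial in $z$, so
$T(x)\omega\cdot\omega$ does not depend on $\omega$. Thus $T(x)=b(x)I$ for a
scalar function $b$. The left side of \eqref{rig} is then $b\,(Q-Q^p)$. Since
$Q$ and $Q^p$ are linearly independent,
\[
b=\rho=q/\av q .
\]

In particular $\sigma=\rho A$, that is, $\nabla X_i\cdot\nabla X_j=A_{ij}$.
Taking the trace and the mean gives
\[
\operatorname{tr}A=N+\sum_j\av{|\nabla\chi_j|^2}.
\]
On the other hand, Dirichlet's principle gives
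\begin{equation}\label{A}
A\xi\cdot\xi=\min_{\varphi\ \rm periodic}\av{\rho\,|\xi+\nabla\varphi|^2}
\le|\xi|^2 .
\end{equation}
Hence $\chi_j\equiv0$ for all $j$. The equations $\dv(\rho\nabla X_j)=0$ now
say that $\rho$ is constant. Therefore $w\equiv1$, $V\equiv0$ and
$m=q=\av q$.
\end{proof}

The next result does not require symmetry.

\begin{thm}\label{exp}
Let $v$ be a solution of \eqref{v} satisfying \eqref{cl}, with $\la$ small.
Then
\begin{gather}
\cM(v)=M_*-2\Gamma\la+O(\la^2),\label{mass}\\
D:=2(\rho v,Z_1)+(\cL_vZ_1,Z_1)=-\Gamma\la+O(\la^2),\label{D}\\
\|\cL_vZ_1+\rho v\|_\la^*\le C\la .\label{r}
\end{gather}
Moreover, there is $f\in H^1$ with $(\rho v,f)=0$ and
$(\cL_vf,f)=-\Gamma\la+O(\la^2)$.
\end{thm}

\begin{proof}
Write $v=U+\phi$, so that $\|\phi\|_\la\le C\la$. Differentiating $S'_\la(U)$
and $S_\la(U)$ in $\la$ gives the exact identities
\begin{align}
\Psi_1&=\rho U+\cL_UZ_1,\label{i1}\\
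\Psi_2&=2\rho Z_1+\cL_UZ_2-\la^{-1}q\,n''(U)Z_1^2,\label{i2}\\
e'(\la)&=\tfrac12\cM(U)+(\Psi_0,Z_1),\label{i3}\\
\la e''(\la)&=2(\rho U,Z_1)+(\cL_UZ_1,Z_1)+(\Psi_0,Z_2).\label{i4}
\end{align}

To estimate the nonlinear terms, we apply the elementary bounds
\begin{align*}
|n(1+t)-1-pt|&\le C\big(t^2+|t|^{\max(2,p)}\big),\\
|n'(1+t)-p|&\le C\big(|t|+|t|^{\max(1,p-1)}\big),\\
|n'(1+t)-p-p(p-1)t|&\le C\big(t^2+|t|^{\max(2,p-1)}\big)
\end{align*}
with $t=\phi/U$. After multiplication by the relevant factors $Z_j$, every term
contains a positive power of $U$. By \eqref{weight} and H\"older's inequality,
this power absorbs the weights $1+|Y|$. The three bounds give, respectively,
\begin{gather}
(\cN(\phi),Z_j)=O(\la^2),\quad j=1,2,\label{n1}\\
\|(\cL_v-\cL_U)Z_1\|_\la^*\le C\la,\label{n2}\\
((\cL_v-\cL_U)Z_1,Z_1)=-\la^{-1}(q\,n''(U)Z_1^2,\phi)+O(\la^2).\label{n3}
\end{gather}
From \eqref{phi} and \eqref{n1} we obtain
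\begin{equation}\label{key}
(\cL_UZ_j,\phi)=(\cL_U\phi,Z_j)=-(\Psi_0,Z_j)+O(\la^2),\qquad j=1,2 .
\end{equation}
Also $(\Psi_j,\phi)=O(\la^2)$ by Lemma~\ref{app}.

By \eqref{i1} and \eqref{key}, $(\rho U,\phi)=(\Psi_0,Z_1)+O(\la^2)$. Hence
\eqref{i3} gives
\[
\tfrac12\cM(v)=\tfrac12\cM(U)+(\rho U,\phi)+O(\la^2)=e'(\la)+O(\la^2).
\]
Similarly, by \eqref{n3}, \eqref{i2}, \eqref{key} and \eqref{i4},
\begin{align*}
D&=2(\rho U,Z_1)+(\cL_UZ_1,Z_1)+(\Psi_2-\cL_UZ_2,\phi)+O(\la^2)\\
&=\la e''(\la)+O(\la^2).
\end{align*}
Now \eqref{mass} and \eqref{D} follow from \eqref{e}. Next put
\[
r=\cL_vZ_1+\rho v=\Psi_1+\rho\phi+(\cL_v-\cL_U)Z_1 .
\]
Then \eqref{r} follows from Lemma~\ref{app} and \eqref{n2}.

Finally, $(\rho v,Z_1)=D-(r,Z_1)=O(\la)$. So
$\tau=(\rho v,Z_1)/\cM(v)$ is $O(\la)$. The function $f=Z_1-\tau v$ satisfies
$(\rho v,f)=0$, and
\[
(\cL_vf,f)=(\cL_vZ_1,Z_1)-2\tau(r-\rho v,v)+O(\tau^2)=D+O(\la^2).\qedhere
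\]
\end{proof}

We can now prove Theorem~\ref{t1}. Lemma~\ref{pos} gives $\Gamma>0$. Let $V$
and $m$ be even, and take $a=0$. The operator $\cL_U:H^1\to H^{-1}$ is a
compact perturbation of an isomorphism. By Lemma~\ref{inv}, it is invertible on
even functions, uniformly in $\la$. By \eqref{lip} and the contraction
principle, \eqref{phi} has exactly one even solution in a small ball
$\|\phi\|_\la\le\delta$, with $\delta$ independent of $\la$. This solution
satisfies $\|\phi\|_\la\le C\la$. Put $v=U+\phi$ and $u_\la=wv$.

Since $|U-\la^{N/4}F(\sqrt\la\,\cdot)|_\la=O(\sqrt\la)$, the function $u_\la$
satisfies \eqref{near} for small $\la$. Conversely, if $\delta_0$ and $\la$ are
small, Lemma~\ref{close} places every even solution satisfying \eqref{near} in
the ball above. This proves uniqueness.

The negative part $v_-$ is bounded pointwise by $|\phi|$. Testing \eqref{v}
with $v_-$ gives
\[
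\|v_-\|_\la^2\le C|v_-|_\la^{p+1}\le C\la^{p-1}\|v_-\|_\la^2 .
\]
So $v_-=0$, and $v>0$ by the strong maximum principle.

By \eqref{hold}, $\cL_v$ is also uniformly invertible on even functions. The
implicit function theorem and uniqueness show that $v$ is $C^1$ in $\la$. The
function $\dot v=\la\partial_\la v$ solves $\cL_v\dot v=-\rho v$. Hence
$\cL_v(\dot v-Z_1)=-r$, and $\|\dot v-Z_1\|_\la\le C\la$ by \eqref{r}. Since
$\cL_v$ is symmetric,
\[
\frac\la2\,\frac{d}{d\la}\cM(v)=(\rho v,\dot v)
=D-\big(\cL_v(\dot v-Z_1),\dot v-Z_1\big)=-\Gamma\la+O(\la^2).
\]
Together with \eqref{mass}, this is \eqref{slope}.\qed

\section{Proof of Theorems~\ref{t2}--\ref{t3}}

For a positive solution $u$ of \eqref{ell}, put
\[
L_+=-\Delta+V+\la-p\,m\,u^{p-1},\qquad L_-=-\Delta+V+\la-m\,u^{p-1}.
\]
The following criterion needs no information on the kernel or the Morse index
of $L_+$. It is proved in Appendix B.

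\begin{lem}\label{inst}
Suppose that $(L_+f,f)<0$ for some $f\in H^1$ with $(f,u)=0$. Then there are
$\gamma>0$ and nonzero $\varphi_1,\varphi_2\in H^1$ such that
$L_-\varphi_2=\gamma\varphi_1$ and $L_+\varphi_1=-\gamma\varphi_2$. Moreover,
$e^{i\la t}u$ is orbitally unstable.
\end{lem}

We next show that small solitons of Morse index at most one are close to $U$.

\begin{lem}\label{comp}
Let $v_k$ be positive solutions of \eqref{v} with frequencies $\la_k>0$ and
$\|v_k\|_{L^\infty}\to0$. Suppose that $\cL_{v_k}$ is not negative definite on
any two-dimensional subspace. Then $\la_k\to0$. After translating by lattice
vectors and passing to a subsequence, $|v_k-U_{\la_k,0}|_{\la_k}\to0$.
\end{lem}

\begin{proof}
We may assume that $v_k$ attains its maximum in a fixed cell. At first, define
the scale $\e_k$ by $\e_k^{N/2}=\max v_k$. Evaluating \eqref{v} at the maximum
point gives $\la_k\le C\e_k^2$, so $\la_k\to0$. Along a subsequence,
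$\la_k/\e_k^2\to\kappa\ge0$.

The functions $\e_k^{-N/2}v_k(y/\e_k)$ take values in $(0,1]$. By the De
Giorgi--Nash estimate \cite[Chapter 4]{HL}, a subsequence converges locally
uniformly to a function $W$ with $0\le W\le W(0)=1$. The limits \eqref{hom} do
not use the relation between $\e$ and $\la$, so they give
\[
-\dv(A\nabla W)+\kappa W=\av qW^p .
\]
The equation $-\Delta W=W^p$ has no nonzero nonnegative entire solution when
$1<p<(N+2)/(N-2)_+$ \cite{GS}. Therefore $\kappa>0$.

We may thus return to the scale $\e_k=\sqrt{\la_k}$. The functions
$\tilde v_k$ are uniformly bounded. They converge locally uniformly to a
positive solution of \eqref{eff}, again denoted by $W$, whose maximum is at
$0$.

Let $\zeta$ be a bounded Lipschitz function of $y$, and put
$f_k(x)=\zeta(\e_kx)v_k(x)$. Testing \eqref{v} with $\zeta(\e_kx)^2v_k$ yields
\begin{align}
(\cL_{v_k}f_k,f_k)
&=p\int\rho(y/\e_k)\,\tilde v_k^2\,|\nabla\zeta|^2dy
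-(p-1)\|f_k\|_{\la_k}^2\notag\\
&\le\int\rho(y/\e_k)\,\tilde v_k^2\,
\big(p|\nabla\zeta|^2-(p-1)\zeta^2\big)\,dy .\label{cut}
\end{align}
Take $\zeta=(e^{-\beta|y|}-e^{-\beta R})_+$, where $\beta>0$ and
$p\beta^2<p-1$. The last integral tends to
$\int W^2(p|\nabla\zeta|^2-(p-1)\zeta^2)$. Since $W$ is bounded, this limit is
negative once $R$ is large. Fix such an $R$. For large $k$, the operator
$\cL_{v_k}$ then has a negative direction supported in $\{|y|\le R\}$. By
hypothesis, it must be nonnegative on functions supported outside this ball.

Now let $R'>R$. Apply \eqref{cut} to a cutoff $\zeta$ that vanishes for
$|y|\le R'$ and equals $1$ for $|y|\ge R'+1$. We obtain
\[
\int_{|y|>R'+1}\tilde v_k^2\le C\int_{R'<|y|<R'+1}\tilde v_k^2,
\]
with $C$ independent of $R'$ and $k$. For fixed $R'$, this bounds $\tilde v_k$
in $L^2$, so $W\in L^2$. Letting $k\to\infty$ and then $R'\to\infty$ shows that
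$\tilde v_k\to W$ in $L^2$, hence in $L^{p+1}$. Finally, $W\in H^1$ by the
equation, so $W=F$. Since $\tilde U_{\la_k,0}\to F$ in $L^{p+1}$, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Suppose that the conclusion fails for positive solutions $u_k=wv_k$ with
$\|u_k\|_{L^\infty}\to0$. We have $(L_+wf,wf)=\la(\cL_vf,f)$ and
$(u,wf)=(\rho v,f)$. So Lemma~\ref{inst} implies
\begin{equation}\label{contra}
(\cL_{v_k}f,f)\ge0\qquad\text{whenever }(\rho v_k,f)=0 .
\end{equation}
In particular, Lemma~\ref{comp} applies. By Lemma~\ref{close}, $v_k$ satisfies
\eqref{cl} for large $k$ along a subsequence. Since $\Gamma>0$, the last
assertion of Theorem~\ref{exp} contradicts \eqref{contra}.

The solitons of Theorem~\ref{t1} have amplitude $O(\la^{N/4})$ by \eqref{sup},
so they are covered for small $\la$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Here $q=\rho^{(p+1)/2}$, and $\rho$ is nonconstant. Jensen's inequality gives
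$\av q>1$. With \eqref{A}, this shows that $M_*<\|Q\|_{L^2}^2$.

For $v\ne0$, write $K=\int\rho|\nabla v|^2$, $P=\int q|v|^{p+1}$ and
$\cM=\cM(v)$. Define
\[
J_\la(v)=\frac{2}{(N+2)\la}\,\frac{(K+\la\cM)^{(N+2)/2}}{P^{N/2}},\qquad
g(\la)=\inf_{v\neq0}J_\la(v).
\]
By periodicity and the standard concentration-compactness argument \cite{Li},
this infimum is attained. A suitable multiple of a minimizer is a positive
solution $v_\la$ of \eqref{v}. Minimality gives $\cL_{v_\la}\ge0$ on the
hyperplane $\{f:(qv_\la^p,f)=0\}$. For every solution,
\[
K+\la\cM=P,\qquad J_\la(v)=\frac2\la S_\la(v)=\frac2{N+2}\|v\|_\la^2 .
\]

The function $(\la g(\la))^{2/(N+2)}$ is an infimum of affine functions, hence
concave. So $g$ is locally Lipschitz. The function
$s\mapsto sJ_s(v_\la)-sg(s)$ has a minimum at $s=\la$. Therefore, wherever $g$
is differentiable,
\begin{equation}\label{env}
(\la g(\la))'=\cM(v_\la).
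\end{equation}

For fixed $v$, the minimum of $J_\la(v)$ over $\la$ is attained only when
$\la\cM=2K/N$. Its value is
\[
\cM\Big(\frac{(N+2)K}{NP}\Big)^{N/2},
\]
which is the mass of the nonzero multiple of $wv$ that has zero energy. Since
$E(|u|)\le E(u)$, real functions suffice in the definition of $M_{\rm th}$.
Thus
\begin{equation}\label{th}
M_{\rm th}=\inf_{v\ne0}\cM\Big(\frac{(N+2)K}{NP}\Big)^{N/2}
=\inf_{\la>0}g(\la).
\end{equation}
This number is positive by the Gagliardo--Nirenberg inequality. Every solution
has $K<P$, so \eqref{th} gives
$M_{\min}\ge(N/(N+2))^{N/2}M_{\rm th}>0$.

As $\la\to0$, we have $g(\la)\le J_\la(U)\le C$. So $\|v_\la\|_\la\le C$, and
$\|v_\la\|_{L^\infty}\to0$ by \eqref{sup}. Lemmas~\ref{comp} and~\ref{close}
show that $v_\la$ satisfies \eqref{cl} for all small $\la$. Since
$S_\la'(v_\la)=0$, it follows that $S_\la(v_\la)=e(\la)+O(\la^3)$. By
\eqref{e},
\begin{equation}\label{g0}
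g(\la)=M_*-\Gamma\la+O(\la^2).
\end{equation}
In particular $M_{\rm th}<M_*$.

For large $\la$, we use $K=\int(|\nabla u|^2+Vu^2)$ with $u=wv$, and bound $V$
below by its minimum. Without a potential, $g\equiv\|Q\|_{L^2}^2$ by the sharp
Gagliardo--Nirenberg inequality \cite{W83}. Hence
$\la g(\la)\ge(\la+\min V)\|Q\|_{L^2}^2$.

So $g$ stays away from its infimum as $\la\to0$ and as $\la\to\infty$. It
attains the value $M_{\rm th}$ at some $\la_1>0$. Then $\la_1$ minimizes
$\la\mapsto J_\la(v_{\la_1})$. For $v_{\la_1}$ this gives $\la_1\cM=2K/N$ and
$P=(N+2)K/N$. Therefore $wv_{\la_1}$ has energy $0$ and mass $M_{\rm th}$. By
\eqref{th}, no function of this mass has negative energy.

Finally, the function $\la(g(\la)-M_{\rm th})$ is positive for small $\la$ by
\eqref{g0}, and it vanishes at $\la_1$. Being locally Lipschitz, it has a
negative derivative at some point. There $\cM(v_\la)<M_{\rm th}$ by
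\eqref{env}. Hence $M_{\min}<M_{\rm th}$.
\end{proof}

\section{Appendix A}

Here we establish the expansions \eqref{e} of Section 2.

\begin{proof}
By \eqref{chain}, $\la^{-1}e(\la)=\e^N\int G_\e(x,Y(x))\,dx$, where
\begin{align*}
G_\e={}&\tfrac12\rho\,
\big|\nabla X_j\,\partial_j(F+\la\Theta)+\e\nabla_x\Theta\big|^2\\
&+\tfrac12\rho\,(F+\la\Theta)^2-\tfrac1{p+1}\,q\,(F+\la\Theta)^{p+1}.
\end{align*}
Let $h=\int\av{G_\e}\,dy$. Lemma~\ref{avg} gives
$\la^{-1}e(\la)=h+O(\e^k)$ for every $k$.

This relation may be differentiated. Indeed, applying $\e\partial_\e$ to the
integral in $x$ replaces $G_\e$ by $\e\partial_\e G_\e+\dv_y(yG_\e)$. The last
term integrates to zero in $y$, so Lemma~\ref{avg} applies again with $h$
replaced by $\e\partial_\e h$. The same holds for the second derivative.

The only part of $G_\e$ that is odd in $\e$ is
$\e\rho\,(\nabla X_j\cdot\nabla_x\Theta)\,\partial_j(F+\la\Theta)$. It is odd
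in $y$, so it does not contribute to $h$. Thus $h$ is a smooth function of
$\la$ up to $\la=0$. The Pohozaev identity for \eqref{eff} at the critical
exponent is $\frac12\int A\nabla F\cdot\nabla F=\frac{\av q}{p+1}\int F^{p+1}$.
It gives $h(0)=\frac12M_*$. Integrating by parts in $y$, we also find
\begin{align*}
h'(0)&=\int\big\langle\tfrac12\rho|\nabla_x\Theta|^2
+\sigma_{ij}\,\partial_iF\,\partial_j\Theta+\rho F\Theta-qF^p\Theta
\big\rangle\,dy\\
&=\tfrac12\Gamma+\int\av{H\Theta}\,dy .
\end{align*}
Since $H=\dv_x(\rho\nabla_x\Theta)$, the last integral equals $-\Gamma$. Hence
$h(\la)=\frac12M_*-\frac12\Gamma\la+O(\la^2)$, and \eqref{e} follows.
\end{proof}

\section{Appendix B}

Here we prove Lemma~\ref{inst}. The variational construction of the eigenvalue
is classical; see \cite{G}. The passage to nonlinear instability follows the
bootstrap scheme of Guo and Strauss \cite{GuS}; see \cite{GO} for Schr\"odinger
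equations without a potential. We give the details, using only the conservation
laws. The solution $u$ and the frequency $\la$ are now fixed.

\begin{proof}
The operators $L_\pm$ differ from $-\Delta+V+\la\ge\la$ by bounded potentials
that vanish at infinity. Since $L_-u=0$ and $u>0$, the operator $L_-$ is
nonnegative, and it is coercive in $H^1$ on $u^\perp$. For $f\in H^{-1}$ with
$(f,u)=0$, put $|f|_-=(L_-^{-1}f,f)^{1/2}$. This norm is equivalent to that of
$H^{-1}$. Interpolation gives
\begin{equation}\label{gard}
\|f\|_{H^1}^2\le C(L_+f,f)+C\|f\|_{H^{-1}}^2 .
\end{equation}
By \eqref{gard} and the hypothesis, there is $\gamma\in(0,\infty)$ with
\[
-\gamma^2=\inf\{(L_+f,f):\ f\in H^1,\ (f,u)=0,\ |f|_-=1\}.
\]
A minimizing sequence is bounded in $H^1$. A weak limit $\varphi_1$ satisfies
$(L_+\varphi_1,\varphi_1)\le-\gamma^2$ and $|\varphi_1|_-\le1$, so it is a
minimizer. Thus $L_+\varphi_1=-\gamma^2L_-^{-1}\varphi_1+cu$ for some $c$. With
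$\varphi_2=\gamma L_-^{-1}\varphi_1-\gamma^{-1}cu$, we get
\[
L_+\varphi_1=-\gamma\varphi_2,\qquad L_-\varphi_2=\gamma\varphi_1,\qquad
(\varphi_1,\varphi_2)=\gamma .
\]

For small $\delta>0$, let $\psi=e^{i\la t}(u+z_1+iz_2)$ solve \eqref{nls}, where
$z=z_1+iz_2$ starts from $\delta(\varphi_1+i\varphi_2)$. Put
$\omega=\delta e^{\gamma t}$. We shall choose constants
$b>1+\|\varphi_1+i\varphi_2\|_{H^1}$ and $0<\theta\le1/b$. Consider the largest
interval, starting at $t=0$, on which $\omega\le\theta$ and
$\|z\|_{H^1}\le b\omega$. Set $\eta=(b\omega)^{1+\alpha/2}$. The constants $C$
below do not depend on $b$, $\theta$ or $\delta$. On this interval we have, in
$H^{-1}$,
\begin{equation}\label{z}
\partial_tz_1=L_-z_2+O(\eta),\qquad\partial_tz_2=-L_+z_1+O(\eta).
\end{equation}

Conservation of mass and $(\varphi_1,u)=0$ give $|(z_1,u)|\le C(b\omega)^2$.
The functional $E+\frac\la2M$ is conserved and has a critical point at $u$. Its
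quadratic part vanishes at $z(0)$. Hence
\begin{equation}\label{en}
(L_+z_1,z_1)+(L_-z_2,z_2)\le C\eta^2 .
\end{equation}
Let $\Pi$ be the $L^2$ projection onto $u^\perp$, and let $k=|\Pi z_1|_-$. The
definition of $\gamma$ and the bound on $(z_1,u)$ give
$(L_+z_1,z_1)\ge-\gamma^2k^2-C\eta^2$. By \eqref{en},
\[
|L_-z_2|_-=(L_-z_2,z_2)^{1/2}\le\gamma k+C\eta .
\]
So \eqref{z} yields $k'\le\gamma k+C\eta$ almost everywhere. We have
$k(0)=\delta$, and $\eta$ grows at the exponential rate
$(1+\alpha/2)\gamma>\gamma$. Therefore $k\le\omega+C\eta$.

The coercivity of $L_-$ now gives $\|\Pi z_2\|_{H^1}\le C(\omega+\eta)$. By
\eqref{gard} and \eqref{en}, the same bound holds for $\|z_1\|_{H^1}$. Pairing
the second equation of \eqref{z} with $u$ and integrating in time gives this
bound for $|(z_2,u)|$ too. Altogether,
\[
\|z\|_{H^1}\le C_0(\omega+\eta).
\]
Fix $b>2C_0$, and take $\theta$ so small that $\eta\le\omega$ whenever
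$\omega\le\theta$. The bound $\|z\|_{H^1}\le b\omega$ then holds strictly. So
the solution and the estimates continue up to the time $T$ at which
$\omega=\theta$.

Consider the linear functional $\ell(z)=(z_1,\varphi_2)+(z_2,\varphi_1)$. By
\eqref{z}, $\frac{d}{dt}\ell(z)=\gamma\,\ell(z)+O(\eta)$, and
$\ell(z(0))=2\gamma\delta$. Hence $\ell(z)=2\gamma\omega+O(\eta)$. Decreasing
$\theta$ if necessary, we get $\ell(z(T))\ge\gamma\theta$.

Let $d=\|u+z(T)-e^{is}u\|_{H^1}$, where $s$ minimizes this distance. Then
$|e^{is}-1|\le Cb\theta$. Since $(u,\varphi_1)=0$,
\[
\ell\big((e^{is}-1)u\big)=(\cos s-1)(u,\varphi_2)=O(b^2\theta^2).
\]
It follows that $\gamma\theta\le Cd+Cb^2\theta^2$. For a fixed small $\theta$,
this bounds $d$ below by a positive constant independent of $\delta$. Thus
$e^{i\la t}u$ is orbitally unstable.
\end{proof}

\end{document}
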